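\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{On large deviations in the averaging principle with a
``full dependence'' and a Lorenz-like fast motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\eps}{\varepsilon}
\newcommand{\inte}{\mathop{\rm int}\nolimits}
\newcommand{\Leb}{\mathop{\rm Leb}\nolimits}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}

\begin{document}
\maketitle

{\footnotesize
A large deviation principle is proved for the slow component of a fully
coupled deterministic system whose fast component moves near a sectional
hyperbolic attractor. An example is the Lorenz system with parameters
depending on the slow variable.}
\footnote{{\it AMS subject classifications.} 60F10, 34C29, 37D30, 37D45.}
\footnote{{\it Key words and phrases.} Large deviations, fully coupled
averaging, Lorenz attractor.}

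\section{Introduction}
The subject of this paper is the system
\begin{equation}\label{sys}
\dot X_t=f(X_t,Y_t),\qquad \dot Y_t=\eps^{-1}B(X_t,Y_t),\qquad 0\le t\le T,
\end{equation}
where $X_t\in R^d$, $Y_t$ stays in a compact region $U\subset R^\ell$, and
$\eps\to0$. Only the initial point is random. The dependence is full, in
that the fast equation contains the slow variable. The main example is the
Lorenz system whose three parameters are functions of $X$. It is a simple
form of Hasselmann's model \cite{Ha}, in which a chaotic weather drives the
climate and the climate acts back on the weather.

Suppose first that a nondegenerate noise is added to the fast equation. Then
the large deviation principle (LDP) for $X$ is due to Freidlin \cite{Fr} if
the diffusion coefficient does not depend on $X$, and to Veretennikov
\cite{Ve} if it does; see \cite{Pu} for noncompact state spaces. In
(\ref{sys}) this coefficient is zero. For such systems Kifer proved the LDP
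for Axiom A fast motions, without feedback in \cite{Ki92} and with it in
\cite{Ki09}. De Simoi and Liverani \cite{DL} obtained finer estimates for
expanding circle maps. We know of no published LDP for a fully coupled system
(\ref{sys}) whose chaotic fast motion is not uniformly hyperbolic. The large
deviation bounds for Lorenz-like attractors in \cite{Ar,MN,STVW} concern one
fixed flow.

We prove the LDP for sectional hyperbolic fast motions, in any dimension.
This is the standard class that contains the Lorenz attractor. Two features
of the Axiom A case are absent from it. First, there is no structural
stability, so an invariant measure of $B(x,\cdot)$ need not have a
counterpart at nearby $x$. Second, near an equilibrium the expansion
transverse to the flow is lost, and it no longer dominates the slow
directions.

The idea is to use discs of different dimensions for the two bounds. For the
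upper bound we adjoin all slow directions to the centre-unstable ones. The
volume of such a disc grows at the right rate even near an equilibrium
(Lemma \ref{L-vol}). For the lower bound we use unstable discs and keep them
near horseshoes, which do persist. However, the neighbourhood of $x$ in which
a horseshoe persists shrinks as the required accuracy grows, and accumulated
errors could take $X$ out of it. This circularity resembles the one repaired
in the corrected version of \cite{Ve}. We avoid it by choosing each next
horseshoe according to the current error, so that errors do not accumulate.

Several ingredients are borrowed. The rate function and the use of unstable
discs follow \cite{Ki09}. The volume estimate descends from \cite{BR} and its
versions for dominated splittings \cite{CYZ}. Approximation by horseshoes is
due to Katok \cite{Ka}, and for flows with equilibria to \cite{LSWW,STVW}.
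The feedback rule is in the spirit of \cite{Bl}, and the last step of the
proof is a monotonicity argument like that of \cite{St}.

The assumptions and theorems are in Section 2, the lemmas in Section 3, and
the proofs of the theorems in Section 4. The Appendix treats the Lorenz
equations and shows that our condition at the equilibria cannot be omitted.

\section{Main result}
Let $F^x_s$ be the flow of $B(x,\cdot)$. Our assumptions are as follows.

\begin{description}
\item[$(A_f)$] The function $f$ is $C^1$ and
$\|f\|:=\sup_{R^d\times U}|f|<\infty$.

\item[$(A_B)$] The function $B$ is $C^\infty$, and each $B(x,\cdot)$ points
strictly inward on the smooth boundary of $U$. The set
$\Lambda_x=\bigcap_{s\ge0}F^x_sU$ is {\it sectional hyperbolic}. This means
that its equilibria are hyperbolic and that it has a continuous invariant
splitting $E^{ss}\oplus E^c$, $\dim E^c=k+1\ge2$, such that for $s\ge0$
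\begin{gather*}
\|DF^x_s|_{E^{ss}}\|\le Ce^{-\lambda s},\qquad
\|DF^x_s|_{E^{ss}}\|\,\|(DF^x_s|_{E^c})^{-1}\|\le Ce^{-\lambda s},\\
|\det DF^x_s|_\Pi|\ge C^{-1}e^{\lambda s}\quad
\mbox{for all 2-planes }\Pi\subset E^c .
\end{gather*}
Here $k$ is fixed and $C,\lambda>0$ are locally uniform in $x$.

\item[$(A_\Lambda)$] Each $\Lambda_x$ is a nontrivial homoclinic class, and
any two of its periodic orbits are homoclinically related.

\item[$(A_0)$] $Y_0$ is uniform on $U$. The point $X_0$ is independent of
$Y_0$ and has a density $p_\eps$ whose support shrinks to a point $x_0$, with
$\eps\log\sup p_\eps\to0$.
\end{description}

Conditions $(A_B)$ and $(A_\Lambda)$ hold for geometric Lorenz attractors
\cite{STW} and for the Lorenz equations near the classical parameters
(Appendix A). In any dimension, $(A_\Lambda)$ holds for the nontrivial
sectional hyperbolic attractors of a $C^1$ open and dense set of vector
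fields \cite{CY}. In $(A_0)$ one may take $X_0$ uniform in a ball of radius
$\exp(-\eps^{-1/2})$.

Let ${\cal M}_x$ be the set of $F^x$-invariant probability measures on
$\Lambda_x$. Call $\mu\in{\cal M}_x$ {\it regular} if it gives no mass to the
equilibria. With $h_\mu$ the entropy of $F^x_1$, put
$$
\psi(x,y)=\frac{d}{ds}\Big|_{s=0}\log|\det DF^x_s(y)|_{E^c}|,\qquad
I_x(\mu)=\int\psi(x,\cdot)\,d\mu-h_\mu ,
$$
$$
f_\mu(x)=\int f(x,\cdot)\,d\mu,\qquad
H(x,\beta)=\sup_{\mu\in{\cal M}_x}\big(\beta f_\mu(x)-I_x(\mu)\big),
$$
$$
L(x,\alpha)=\inf\{I_x(\mu):\ \mu\in{\cal M}_x,\ f_\mu(x)=\alpha\},\qquad
D(x)=\{f_\mu(x):\mu\in{\cal M}_x\}.
$$
Define $S(\varphi)=\int_0^TL(\varphi_t,\dot\varphi_t)\,dt$ if $\varphi$ is
absolutely continuous and $\varphi_0=x_0$, and $S(\varphi)=\infty$ otherwise.
Let $L^0$, $D^0$, $S^0$ be the same objects built from regular measures only.
The last assumption says that resting at an equilibrium gives no advantage.

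\begin{description}
\item[$(A_\sigma)$] For each $x$ and each equilibrium $\sigma\in\Lambda_x$
there is a regular $\mu$ with $f_\mu(x)=f(x,\sigma)$ and
$I_x(\mu)\le\psi(x,\sigma)$.
\end{description}

Let $\rho$ be the uniform metric on $C([0,T];R^d)$. By the LDP we mean that
$S$ has compact level sets and
\begin{align}
\limsup_{\eps\to0}\eps\log P(X\in{\cal F})&\le-\inf_{\cal F}S
\quad\mbox{for closed }{\cal F},\label{up}\\
\liminf_{\eps\to0}\eps\log P(X\in{\cal G})&\ge-\inf_{\cal G}S
\quad\mbox{for open }{\cal G}.\label{low}
\end{align}

\begin{Theorem}\label{T1}
Assume $(A_f)$, $(A_B)$, $(A_\Lambda)$, $(A_0)$ and $(A_\sigma)$.

{\rm(a)} If $0\in\inte D(x)$ for all $x$, then $X$ satisfies the LDP with the
rate function $S$.

{\rm(b)} Let $g$ be any bounded $C^1$ function with $g(x)\in\inte D(x)$ for
all $x$. Then for all but countably many $\theta>0$ the system with
$g+\theta(f-g)$ in place of $f$ satisfies the LDP, with the corresponding
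rate function $S_\theta$.
\end{Theorem}

The condition in (a) says that the slow motion can move in every direction. A
function $g$ as in (b) exists as soon as all $D(x)$ have interior points, by
Lemma \ref{L-reg} and a partition of unity. The rate function has the same
form as in \cite{Fr,Ve}. Indeed,
$L(x,\alpha)=\sup_\beta(\alpha\beta-H(x,\beta))$, and under $(A_\sigma)$
\begin{equation}\label{Hlim}
H(x,\beta)=\lim_{s\to\infty}s^{-1}\log\int_U
\exp\Big(\beta\int_0^sf(x,F^x_uy)\,du\Big)dy
\end{equation}
(see Appendix B).

\begin{Corollary}\label{C1}
Let $d=1$, $f(x,y)=g(x)+\theta f_0(y)$ and
$$
B(x,y)=\big(a_1(x)(y_2-y_1),\ a_2(x)y_1-y_2-y_1y_3,\ y_1y_2-a_3(x)y_3\big).
$$
Suppose that $g,f_0$ are $C^1$, $g$ is bounded,
$f_0(-y_1,-y_2,y_3)=-f_0(y)$, and $f_0$ has a nonzero mean on some periodic
orbit of the classical Lorenz attractor. Then there are a trapping region
$U$, a neighbourhood of $(10,28,8/3)$ and $m>0$ with the following property.
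For any $C^\infty$ function $(a_1,a_2,a_3)$ with values in this
neighbourhood, the LDP holds under $(A_0)$ for all but countably many
$\theta>0$, and for all $\theta>\sup|g|/m$.
\end{Corollary}

Theorem \ref{T1} will follow from bounds that hold for every $f$. Put
${\cal O}=\{(x,\alpha):\alpha\in\inte D^0(x)\}$. Call an absolutely
continuous path $\varphi$ {\it inner} if $\varphi_0=x_0$ and
$(\varphi_t,\dot\varphi_t)$ belongs to one compact subset of $\cal O$ for
almost all $t$.

\begin{Theorem}\label{T2}
Assume $(A_f)$, $(A_B)$, $(A_\Lambda)$, $(A_0)$. Then $S$ has compact level
sets, (\ref{up}) holds, and for every inner $\varphi$ and $\delta>0$
\begin{equation}\label{loc}
\liminf_{\eps\to0}\eps\log P(\rho(X,\varphi)<\delta)\ge-S^0(\varphi).
\end{equation}
The bound (\ref{loc}) also holds for $X_0=x_0$.
\end{Theorem}

In the Axiom A case, \cite{Ki09} needs neither a random $X_0$ nor conditions
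like (a) and (b). We do not know whether they can be removed here. Exit times
on exponentially long intervals are not considered.

\section{Auxiliary lemmas}
We use the fast time $s=t/\eps$. Let $\Phi^\eps_s$ be the flow of
$(\eps f,B)$, so that $\Phi^0_s(x,y)=(x,F^x_sy)$. It maps $R^d\times U$ into
itself for $s\ge0$. The set $\hat\Lambda=\{(x,y):y\in\Lambda_x\}$ is closed.
By uniform domination, the splitting and $\psi$ are continuous on it. We
extend $\psi$ continuously to $R^d\times U$. Let $Q$ be the closed ball of
radius $T\|f\|+2$ about $x_0$. Constants $C,c$ never depend on $\eps$. For
standard hyperbolic theory and thermodynamic formalism see \cite{KH}.

The first lemma collects known results. To apply them, cut $B$ off outside a
large ball and regard it as a vector field on a torus.

\begin{Lemma}\label{L-known}
{\rm(i) (\cite{MPP,MM})} A compact invariant set $K\subset\Lambda_x$ without
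equilibria is hyperbolic, with $E^c=E^u\oplus RB$ and $\dim E^u=k$.

{\rm(ii) (\cite[Section 4]{STVW})} For each regular $\mu\in{\cal M}_x$ there
are horseshoes $K_n\subset\Lambda_x$ and ergodic measures $\nu_n$ on them
with $\nu_n\to\mu$ weakly and $\liminf h_{\nu_n}\ge h_\mu$.

{\rm(iii) (\cite{Ne}, applied to the $C^\infty$ map $\Phi^0_1$)} If
$x_n\to x$, $\mu_n\in{\cal M}_{x_n}$ and $\mu_n\to\mu$, then
$\limsup h_{\mu_n}\le h_\mu$.
\end{Lemma}

A horseshoe here is a hyperbolic basic set which is a suspension of a
transitive subshift of finite type. Periodic points are dense in it.

\begin{Lemma}\label{L-reg}
{\rm(i)} We have $0\le I_x\le\max\psi(x,\cdot)$. The graph of $D$ is closed,
$L$ is lower semicontinuous, $H$ is upper semicontinuous, and
$L(x,\alpha)=\sup_\beta(\alpha\beta-H(x,\beta))$.

{\rm(ii)} The set $\cal O$ is open and $L^0$ is upper semicontinuous on it.

{\rm(iii)} Under $(A_\sigma)$, $L=L^0$ and $D=D^0$.
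\end{Lemma}

\noindent{\bf Proof.} (i) A regular ergodic measure has one zero exponent in
$E^c$, and by sectional expansion the others in $E^c$ are positive. So
$I_x\ge0$ for it by Ruelle's inequality. At an equilibrium $\psi>0$. Since
$I_x$ respects ergodic decompositions, $I_x\ge0$ always. As $I_x$ is affine,
$L$ and $L^0$ are convex in $\alpha$. The pairs $(x,\mu)$ with
$\mu\in{\cal M}_x$ and $x$ in a compact set form a compact set, on which $I$
is lower semicontinuous by Lemma \ref{L-known}(iii). This and convex duality
give the rest.

(ii) Let $(x,\alpha)\in{\cal O}$, $\eta>0$, and let $v$ run over the $2d$
vectors $\pm e_i$. A convex function is continuous inside its domain. Hence
there are $a>0$ and regular measures $\mu_v$ with
\begin{equation}\label{cross}
f_{\mu_v}(x)=\alpha+av,\qquad I_x(\mu_v)\le L^0(x,\alpha)+\eta .
\end{equation}
Approximate them by measures on horseshoes. A horseshoe persists for $x'$
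near $x$, with the same subshift and a uniformly close roof function. By
Abramov's formula its measures persist too, with close integrals and
entropies. Convex combinations of these continued measures show that
$L^0(x',\alpha')\le L^0(x,\alpha)+2\eta$ for all $(x',\alpha')$ near
$(x,\alpha)$.

(iii) Replace each atom at an equilibrium by the measure from $(A_\sigma)$.
\hfill QED

\medskip
We now introduce the objects used in the lower bound. A {\it gate} is a
collection $G=(p,E^+,E^-,r)$, where $R^\ell=E^+\oplus E^-$, $\dim E^+=k$, and
the ball of radius $3r$ about $p$ lies in $U$. Put
$\Delta_G=\{u\in E^+:|u|\le r\}$. A {\it $G$-disc} is a map
$$
w(u)=p+u+\chi(u),\qquad \chi\in C^1(\Delta_G;E^-),\quad
|\chi|\le r,\quad\|D\chi\|\le1 .
$$
It is {\it wide} if $\chi$ is defined on $2\Delta_G$, with $|\chi|\le r/2$
and $\|D\chi\|\le1/2$.

A {\it branch} of $w$ to a gate $G'$, at the parameter $x$, is a pair
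$(\tau,\zeta)$. Here $\tau\ge1$, and $\zeta:2\Delta_{G'}\to\Delta_G$ is a
$C^1$ embedding such that $\|D\zeta\|\le1/4$ and $F^x_\tau\circ w\circ\zeta$
is a wide $G'$-disc. The {\it weight} of $\zeta$ is
$$
\omega(\zeta)=\inf|\det D\zeta|\cdot\Leb(\Delta_{G'})/\Leb(\Delta_G).
$$
Thus $\zeta$ maps a subset of $\Delta_{G'}$ of relative volume $b$ to a set
of relative volume at least $b\,\omega(\zeta)$. A composition of branches is
a branch, and its weight is at least the product of the weights.

On a set $K$ as in Lemma \ref{L-known}(i) put $E^{cs}=E^{ss}\oplus RB$. We
say that $G$ is {\it adapted} to $q\in K$ if $r\le c_K$, $|p-q|\le c_Kr$, and
$E^+,E^-$ are within the angle $c_K$ of $E^u_q,E^{cs}_q$. The constant $c_K$
is fixed by the next lemma.

\begin{Lemma}\label{L-hyp}
There are $c_K,C_K>0$ and a positive function $o_K$ with $o_K(0+)=0$ such
that the following holds for all $r,r'$ and all $N\ge N_0(K,r,r')$. Let gates
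$G,G'$ of sizes $r,r'$ be adapted to $q\in K$ and to $F^x_Nq$. Then each
$G$-disc $w$ has a branch $(\tau,\zeta)$ to $G'$ with $|\tau-N|\le1$ and
\begin{gather}
|F^x_sy-F^x_sq|\le C_K(r+r'),\qquad
0\le s\le N,\quad y\in w(\zeta(2\Delta_{G'})),\label{shadow}\\
\log\omega(\zeta)\ge-\int_0^N\psi(x,F^x_sq)\,ds-o_K(r+r')N.\label{weight}
\end{gather}
If $K$ is a periodic orbit, one $c_K$ serves for its continuations to all
nearby $x$.
\end{Lemma}

\noindent{\bf Proof.} We drop the index $x$. Here $C,\lambda$ depend only on
$K$.

{\it Step} 1. If $c_K$ is small, the local weak stable manifold of $q$
contains a graph $\{p+v+\kappa(v):v\in E^-,|v|\le r\}$ with
$\kappa(v)\in E^+$, $|\kappa|\le r/2$ and $\|D\kappa\|\le1/4$. The
contraction $\kappa\circ\chi$ has a fixed point $u_0\in\frac12\Delta_G$, and
$z=w(u_0)$ lies on that manifold. So for some $t$ with $|t|\le Cr$,
$$
|F_sz-F_{s+t}q|\le Cre^{-\lambda s},\qquad s\ge0 .
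$$
Put $\tau=N-t$. For large $N$, both components of $F_\tau z-p'$ in the
splitting of $G'$ are at most $r'/8$.

{\it Step} 2. Extend $E^u\oplus E^{cs}$ continuously to a neighbourhood of
$K$. The bundle $E^u$ is expanded and dominates $E^{cs}$, so the usual cone
estimates hold along any orbit that stays within a small distance $b$ of $K$.
Namely, a $k$-plane with initial slope at most $2$ over $E^u$ has slope at
most $Ce^{-\lambda s}+o(1)$ at time $s$, where $o(1)\to0$ as $b\to0$. Its
vectors satisfy
\begin{equation}\label{back}
|v_{s'}|\le C_0e^{-\lambda(s-s')}|v_s|,\qquad s'\le s,
\end{equation}
with $C_0$ independent of $b$.

Let $\Omega$ be the set of $u\in\inte\Delta_G$ such that
$|F_sw(u)-F_sz|<6C_0r'$ for $0\le s\le\tau$. The cone estimates apply on
$\Omega$ with $b=C(r+r')$. Hence, for small $c_K$ and large $N$, the map
$F_\tau\circ w$ has slope at most $1/8$ on $\Omega$ in the splitting of $G'$.
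The first component $\Psi$ of $F_\tau\circ w-p'$ is then a local
diffeomorphism on $\Omega$.

Starting from $u_0$, lift by $\Psi$ the segments joining $\Psi(u_0)$ to the
points of $2\Delta_{G'}$. A lifted curve has length at most $3r'$ at time
$\tau$. By (\ref{back}) it has length at most $3C_0r'e^{-\lambda(\tau-s)}$ at
time $s$. For large $N$ it therefore stays in a compact part of $\Omega$, and
the lifting can be completed. This defines a $C^1$ right inverse $\zeta$ of
$\Psi$ on $2\Delta_{G'}$, which satisfies (\ref{shadow}) and
$\|D\zeta\|\le Ce^{-\lambda\tau}$. The disc $F_\tau\circ w\circ\zeta$ has
slope at most $1/8$ and height at most $r'/8+17r'/64$, so it is wide.

{\it Step} 3. After a time which is bounded independently of $N$, the tangent
planes are within $o(1)$ of $E^u_{F_sq}$, where $o(1)\to0$ as $r+r'\to0$.
Comparing Jacobians on unit time intervals, we get
$$
-\log|\det D\zeta|\le\log|\det DF_N|_{E^u_q}|+o(1)N+O(1).
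$$
On $K$ the speed $|B|$ and the angle between $B$ and $E^u$ are bounded below.
So the first term on the right is $\int_0^N\psi(x,F_sq)\,ds+O(1)$, and
(\ref{weight}) follows.

The choice of $c_K$ used only the hyperbolicity constants and the continuity
of the splitting and of the local stable manifolds. For a periodic orbit
these are locally uniform in $x$. \hfill QED

\medskip
An {\it $x$-gate} is a gate adapted to a periodic point of $F^x$, for some
set $K$ containing this point. By the last assertion of Lemma \ref{L-hyp},
for each $x$ there is a gate which is an $x'$-gate for all $x'$ near $x$.

\begin{Lemma}\label{L-link}
For any $x$-gates $G,G'$ there is $C$ such that every $G$-disc has a branch
to $G'$ at $x$ with $\tau\le C$ and weight at least $1/C$.
\end{Lemma}

\noindent{\bf Proof.} Let $q,q'$ be the two periodic points. Let $K$ consist
of their orbits and of an orbit going from the first to the second, which
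exists by $(A_\Lambda)$. Take sufficiently small gates $G_1,G_1'$ centred at
$q,q'$, with the splittings $E^u\oplus E^{cs}$. Apply Lemma \ref{L-hyp} three
times: from $G$ to $G_1$ along the orbit of $q$, from $G_1$ to $G_1'$ along a
long piece of the connecting orbit, and from $G_1'$ to $G'$ along the orbit
of $q'$. Compose the three branches. \hfill QED

\begin{Lemma}\label{L-bundle}
Let $G$ be an $x$-gate, $\mu\in{\cal M}_x$ regular and $\eta>0$. There is
$\bar\tau$ such that every $G$-disc $w$ has finitely many branches
$(\tau_i,\zeta_i)$ to $G$ at $x$, with $\tau_i\le\bar\tau$ and disjoint
images, for which
\begin{gather*}
\sum_i\omega(\zeta_i)\exp\big((I_x(\mu)+\eta)\tau_i\big)\ge2,\\
\Big|\frac1{\tau_i}\int_0^{\tau_i}f(x,F^x_sy)\,ds-f_\mu(x)\Big|\le\eta,
\qquad y\in w(\zeta_i(2\Delta_G)).
\end{gather*}
\end{Lemma}

\noindent{\bf Proof.} By Lemma \ref{L-known}(ii) we may assume that $\mu$ is
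ergodic and lives on a horseshoe $K$. Let $A_N$ be the set of points of $K$
at which the averages of $f$ and $\psi$ over $[0,N]$ are within $\eta/4$ of
their $\mu$-integrals. Then $\mu(A_N)\to1$. Apply Katok's entropy formula
\cite{Ka} to an ergodic time map of the flow. For each small $r$ and all
large $N$ it gives at least $e^{N(h_\mu-\eta/4)}$ points $q_i\in A_N$, any
two of whose orbits are more than $4C_Kr$ apart at some time in $[0,N]$. Fix
$r$ so small that also $o_K(2r)\le\eta/4$ and $f(x,\cdot)$ varies by at most
$\eta/4$ over the distance $2C_Kr$.

Choose finitely many $x$-gates of size $r$, centred at periodic points of
$K$, so that each point of $K$ has one of them adapted to it. For a fraction
of the $q_i$ bounded below independently of $N$, the same gate $G_1$ is
adapted to $q_i$ and the same gate $G_2$ to $F^x_Nq_i$. Pass from $G$ to
$G_1$ by Lemma \ref{L-link}, then to $G_2$ along each of these $q_i$ by Lemma
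\ref{L-hyp}, and then back to $G$ by Lemma \ref{L-link}. The images are
disjoint by (\ref{shadow}), and $\tau_i=N+O(1)$. By (\ref{weight}) the total
weight is at least $c\exp(-N(I_x(\mu)+3\eta/4))$. Together with
(\ref{shadow}) this gives both inequalities for large $N$. \hfill QED

\medskip
The next lemma transfers branches to the coupled flow. A {\it lifted
$G$-disc} is a $C^1$ map $W=(\xi,w):\Delta_G\to R^d\times U$ in which $w$ is
a $G$-disc.

\begin{Lemma}\label{L-unfreeze}
Given $x,G,G',\bar\tau$ and $\eta>0$, there are $b,C>0$ with the following
property. Let $\eps\le b$, and let $W=(\xi,w)$ be a lifted $G$-disc with
$|\xi-x|\le b$ and $\|D\xi\|\le b$. Let $(\tau,\zeta)$ be a branch of $w$ to
$G'$ at $x$, with $\tau\le\bar\tau$. Then there is an embedding
$\tilde\zeta:\Delta_{G'}\to\zeta(2\Delta_{G'})$ with
$\omega(\tilde\zeta)\ge\omega(\zeta)/2$ such that
$(\xi',w')=\Phi^\eps_\tau\circ W\circ\tilde\zeta$ is a lifted $G'$-disc.
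Moreover,
\begin{gather}
\|D\xi'\|\le\tfrac12\|D\xi\|+C\eps,\label{slope}\\
\Big|\xi'(u')-\xi(u)-\eps\int_0^\tau f(x,F^x_sw(u))\,ds\Big|\le\eps\eta,
\qquad u=\tilde\zeta(u').\label{incr}
\end{gather}
\end{Lemma}

\noindent{\bf Proof.} On compact sets and for $s\le\bar\tau$ we have
$\Phi^\eps_s\to\Phi^0_s$ in $C^1$, and $D\Phi^0_s$ is uniformly continuous.
Also $\|Dw\|\le2$ and $\|D\zeta\|\le1/4$. Therefore, as $b\to0$, the second
component of $\Phi^\eps_\tau\circ W\circ\zeta$ becomes $C^1$ close to the
wide disc $F^x_\tau\circ w\circ\zeta$, uniformly over discs and branches. Its
first coordinate in the gate $G'$ is thus $C^1$ close to the identity of
$2\Delta_{G'}$. It has an inverse $\iota$ on $\Delta_{G'}$, also close to the
identity. Put $\tilde\zeta=\zeta\circ\iota$. The margins in the definition of
a wide disc make $w'$ a $G'$-disc. Finally,
$$
\xi'=\Big(\xi+\eps\int_0^\tau f\circ\Phi^\eps_s\circ W\,ds\Big)
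\circ\tilde\zeta,\qquad\|D\tilde\zeta\|\le1/2,
$$
which gives (\ref{slope}) and (\ref{incr}). \hfill QED

\medskip
The upper bound rests on the following estimate. It holds for all orbits,
however close they come to the equilibria.

\begin{Lemma}\label{L-vol}
For $\eta>0$ there are $r,C,\eps_0>0$ such that, if $\eps\le\eps_0$ and
$\Phi^\eps_sz\in Q\times U$ for $0\le s\le n$, then
$$
\Leb\Big\{z'\in Q\times U:\ \sup_{0\le s\le n}
|\Phi^\eps_sz'-\Phi^\eps_sz|\le r\Big\}
\le C\exp\Big(\eta n-\int_0^n\psi(\Phi^\eps_sz)\,ds\Big).
$$
\end{Lemma}

\noindent{\bf Proof.} {\it Step} 1. Let $\eps=0$, and let $z=(x,y)$ belong to
the compact set $\hat\Lambda_Q=\hat\Lambda\cap(Q\times U)$. Then
$D\Phi^0_s(z)(\xi,v_0)=(\xi,v_s)$, where
$$
v_s=A_{0,s}v_0+\int_0^sA_{u,s}b_u\,du,\quad
A_{u,s}=DF^x_{s-u}(F^x_uy),\quad b_u=\partial_xB(x,F^x_uy)\xi .
$$
Write $v=v^{ss}+v^c$ and $m_s=|\xi|+|v^c_s|$. The two components of the
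formula give, with some $C_1\ge1$,
$$
|v_s^{ss}|\le\|A_{0,s}|_{E^{ss}}\|\,|v_0^{ss}|+C_1|\xi|,\qquad
v_0^c=A_{0,s}^{-1}v_s^c-\int_0^sA_{0,u}^{-1}b_u^c\,du .
$$
Domination on $[0,u]$ and contraction on $[u,s]$ yield
$$
\|A_{0,s}|_{E^{ss}}\|\,\|(A_{0,u}|_{E^c})^{-1}\|\le Ce^{-\lambda s},
\qquad 0\le u\le s .
$$
Hence $\|A_{0,s}|_{E^{ss}}\|\,m_0\le C(1+s)e^{-\lambda s}m_s$. Consider the
cones
$$
{\cal C}_z(j)=\{(\xi,v):\ |v^{ss}|\le jC_1(|\xi|+|v^c|)\}.
$$
We conclude that $D\Phi^0_N$ maps ${\cal C}_z(4)$ into
${\cal C}_{\Phi^0_Nz}(2)$ for all large $N$.

Let $\Pi\subset{\cal C}_z(4)$ be a plane of dimension $d+k+1$. The
projections of $\Pi$ and of its image onto $R^d\oplus E^c$ along $E^{ss}$ are
uniformly bi-Lipschitz. The map induced on $R^d\oplus E^c$ is block
triangular, with the identity and $A_{0,N}|_{E^c}$ on the diagonal. So
$$
|\det D\Phi^0_N|_\Pi|\ge c\exp\int_0^N\psi(\Phi^0_sz)\,ds,
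$$
with $c$ independent of $N$. Fix a large $N$ with $c\ge e^{-\eta N/2}$.

By compactness there is $b>0$ with the following property. Let
$z,z'\in\hat\Lambda_Q$, $|z'-\Phi^0_Nz|\le b$, and let $A$ be a matrix within
$b$ of $D\Phi^0_N(z)$. Then $A{\cal C}_z(3)\subset{\cal C}_{z'}(3)$, and
\begin{equation}\label{jac}
|\det A|_\Pi|\ge\exp\Big(\int_0^N\psi(\Phi^0_sz)\,ds-2\eta N/3\Big),
\qquad\Pi\subset{\cal C}_z(3).
\end{equation}

{\it Step} 2. Now let $z$ be as in the lemma. The sets $\Phi^0_s(Q\times U)$
decrease to $\hat\Lambda_Q$, and
$\Phi^\eps_s=\Phi^\eps_{s_0}\circ\Phi^\eps_{s-s_0}$. So, for large $s_0$ and
small $\eps$, the points $\Phi^\eps_sz$ with $s_0\le s\le n$ are as close to
$\hat\Lambda_Q$ as we wish. We may assume $n\ge s_0$. Put $s_j=s_0+jN$ for
$0\le j\le J$, where $s_J\le n<s_J+N$. Let $z_j\in\hat\Lambda_Q$ be nearest
to $\Phi^\eps_{s_j}z$, and let $O_j$ be the $r$-ball about
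$\Phi^\eps_{s_j}z$. For small $r,\eps$ the property above applies to
$z_j,z_{j+1}$ and to every average of $D\Phi^\eps_N$ along a segment in
$O_j$. Thus the cones are preserved not only for tangent vectors, but also
for differences of points of $O_j$.

Slice $O_0$ by affine planes parallel to $R^d\oplus E^c_{z_0}$. In one slice,
let $Z$ be the set of points whose images under $\Phi^\eps_{jN}$ lie in $O_j$
for all $j\le J$. All differences of points of $\Phi^\eps_{JN}Z$ belong to
${\cal C}_{z_J}(3)$. This set is therefore a Lipschitz graph over a bounded
subset of $R^d\oplus E^c_{z_J}$, and its $(d+k+1)$-volume is at most $C$. By
the area formula and (\ref{jac}), the volume of $Z$ is at most
$C\exp(\eta n-\int_0^n\psi(\Phi^\eps_sz)\,ds)$. It remains to integrate over
the slices and to apply $\Phi^\eps_{-s_0}$, whose Jacobian is bounded on
$\Phi^\eps_{s_0}(Q\times U)$. \hfill QED

\begin{Lemma}\label{L-part}
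Let $u$ be bounded and upper semicontinuous on a compact interval, let
$\eta>0$, and let an open interval $J_t\ni t$ be given for each $t$. There is
a partition $(t_j)$ with points $t_j^*\in[t_{j-1},t_j]\subset J_{t^*_j}$ such
that $\sum_ju(t_j^*)(t_j-t_{j-1})\le\int u\,dt+\eta$.
\end{Lemma}

\noindent{\bf Proof.} Take a continuous $\bar u\ge u$ with
$\int\bar u\le\int u+\eta/2$. Shrink the $J_t$ so that the Riemann sums of
$\bar u$ have error at most $\eta/2$. A tagged partition subordinate to the
$J_t$ exists by Cousin's lemma. \hfill QED

\section{Proof of theorems 1 and 2}
{\bf 1.} \underline{\bf Lower bound in Theorem \ref{T2}.} Suppose first that
$\varphi$ is $C^1$, $\varphi_0=x_0$, and
$(\varphi_t,\dot\varphi_t)\in{\cal O}$ for all $t\in[0,T]$. Extend $\varphi$
to a $C^1$ function on a larger interval and fix $\eta>0$.

For $t\in[0,T]$ put $x=\varphi_t$, $\alpha=\dot\varphi_t$ and
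$l_t=L^0(x,\alpha)+2\eta$. Choose $a$ and $\mu_v$ as in (\ref{cross}), and a
gate $G_t$ which is an $x'$-gate for all $x'$ near $x$. Apply Lemmas
\ref{L-bundle} and \ref{L-unfreeze} to each $\mu_v$, with the accuracy
$\min(\eta,a/(8\sqrt d))$. We obtain $b_t>0$ such that the following holds
for small $\eps$. Take any $v$ and any lifted $G_t$-disc with
$|\xi-x|\le b_t$ and $\|D\xi\|\le b_t$. It has finitely many disjoint pieces,
given by maps $\tilde\zeta_i$, which $\Phi^\eps$ carries onto lifted
$G_t$-discs in bounded times $\tau_i\ge1$. They satisfy (\ref{slope}) and
\begin{gather}
\sum_i\omega(\tilde\zeta_i)e^{l_t\tau_i}\ge1,\label{price}\\
|\xi_i'-\xi\circ\tilde\zeta_i-\eps\tau_i(\alpha+av)|
\le\eps\tau_i\,a/(4\sqrt d).\label{vel}
\end{gather}
We call this operation a {\it move in the direction $v$}.

Choose $J_t$ so that for $t'\in J_t$ the gate $G_t$ is a $\varphi_{t'}$-gate
and
\begin{equation}\label{Jt}
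|\varphi_{t'}-x|\le b_t/2,\qquad|\dot\varphi_{t'}-\alpha|\le a/(4\sqrt d).
\end{equation}
By Lemmas \ref{L-reg} and \ref{L-part} there is a subordinate partition
$0=t_0<\dots<t_m=T$ with
\begin{equation}\label{riem}
\sum_jl_j(t_j-t_{j-1})\le S^0(\varphi)+(2T+1)\eta .
\end{equation}
Here and below the index $j$ stands for $t_j^*$. Both $G_j$ and $G_{j+1}$ are
$\varphi_{t_j}$-gates. So Lemmas \ref{L-link} and \ref{L-unfreeze} provide a
{\it switch} from $G_j$ to $G_{j+1}$, of bounded duration and with weight
bounded below. It applies to any lifted $G_j$-disc for which
$|\xi-\varphi_{t_j}|$ and $\|D\xi\|$ are small enough. All these objects are
finite in number and do not depend on $\eps$.

\medskip\noindent{\bf 2.}
Fix $X_0$. Write $G_1=(p,E^+,E^-,r)$, and start at time $s=0$ from the lifted
disc
$$
u\mapsto(X_0,\ p+u+u^-),\qquad\mbox{where } u^-\in E^-,\ |u^-|\le r .
$$
We build a finite tree of lifted discs, each with its own time $s$. The {\it
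error} of a disc is the function $e(u)=\xi(u)-\varphi_{\eps s}$. At stage
$j$, as long as $\eps s<t_j$, we make a move through $G_j$ in a direction $v$
such that
\begin{equation}\label{rule}
e(0)\,v\le-|e(0)|/\sqrt d .
\end{equation}
Once $\eps s\ge t_j$, we switch to $G_{j+1}$, or stop if $j=m$.

\medskip\noindent{\bf 3.}
We claim that, for small $\eps$, on all discs of the tree
\begin{equation}\label{track}
\|D\xi\|\le C\eps,\qquad\sup|e|\le|X_0-x_0|+C\eps .
\end{equation}
These bounds also ensure that the next move or switch is allowed, so we may
argue by induction. The first bound follows from (\ref{slope}). It implies
that $e$ varies by at most $C\eps$ on each disc. Suppose
$\sup|e|\ge C_2\eps$ with $C_2$ large. Then (\ref{rule}) gives
$e(u)v\le-3|e(u)|/(4\sqrt d)$ for all $u$. By (\ref{vel}) and (\ref{Jt}), a
move replaces $e$ by
$$
e'=e+\eps\tau a(v+\gamma),\qquad|\gamma|\le1/(2\sqrt d).
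$$
Hence, if $C_2$ is large enough,
$$
|e'|^2\le|e|^2-\frac{\eps\tau a}{2\sqrt d}\,|e|+4\eps^2\tau^2a^2\le|e|^2 .
$$
If $\sup|e|<C_2\eps$, a move increases it by at most $C\eps$. So does each of
the $m-1$ switches. This proves (\ref{track}).

Between two consecutive discs $X$ changes by $O(\eps)$. Therefore, for small
$\eps$, every initial point that reaches a leaf of the tree satisfies
$\rho(X,\varphi)<\delta$.

\medskip\noindent{\bf 4.}
Give each edge of the tree the factor $\omega(\tilde\zeta)e^{l_j\tau}$ if it
is a move at stage $j$, and the factor $\omega(\tilde\zeta)$ if it is a
switch. Multiply the factors along each path from the root to a leaf. By
(\ref{price}) and backward induction, the sum of these products is at least
$c>0$. On each path, stage $j$ lasts at most $(t_j-t_{j-1})/\eps+C$. The
leaves come from disjoint subsets of the initial disc. So their total
relative volume is at least
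$$
c\exp\Big(-\eps^{-1}\sum_jl_j(t_j-t_{j-1})\Big).
$$
Integrate over $u^-$ and $X_0$, use (\ref{riem}), and let $\eta\to0$. This
gives (\ref{loc}). No density of $X_0$ was used.

\medskip\noindent{\bf 5.}
Let $\varphi$ be any inner path. Define $\varphi^n$ by $\varphi^n_0=x_0$,
taking for $\dot\varphi^n_t$ the mean of $\dot\varphi$ over $[t',t'+1/n]$,
where $t'=\min(t,T-1/n)$. Then $\varphi^n$ is $C^1$, $\varphi^n\to\varphi$
uniformly, and $\dot\varphi^n\to\dot\varphi$ almost everywhere. Since
$\varphi$ is inner and $\cal O$ is open, for large $n$ the averaged values
lie in the convex set $\inte D^0(\varphi^n_t)$. So steps 1--4 apply to
$\varphi^n$. By Lemma \ref{L-reg} and Fatou's lemma,
$\limsup S^0(\varphi^n)\le S^0(\varphi)$. Thus (\ref{loc}) holds for
$\varphi$.

\medskip\noindent{\bf 6.} \underline{\bf Upper bound in Theorem \ref{T2}.}
Let $\cal K$ be the compact set of paths that start at $x_0$ and have
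Lipschitz constant at most $\|f\|$. Fix $\varphi\in{\cal K}$, a step function
$\beta_t$ and $\eta>0$. Put
$$
V_\beta=\beta f-\psi,\qquad
\Gamma_\beta(\varphi)=\int_0^T
\big(\beta_t\dot\varphi_t-H(\varphi_t,\beta_t)\big)dt .
$$
Take $r$ from Lemma \ref{L-vol}. Decrease it so that each $V_{\beta_t}$
varies by at most $\eta$ over the distance $r$ in $Q\times U$.

Let $x=\varphi_t$ and $\beta=\beta_t$. All invariant measures of $F^x$ in $U$
live on $\Lambda_x$. By the variational principle, the pressure of
$V_\beta(x,\cdot)$ on $U$ is $H(x,\beta)$. So there are $N$ and a maximal
$(N,r/8)$-separated set ${\cal E}\subset U$ with
\begin{equation}\label{press}
\sum_{y\in{\cal E}}\exp\int_0^NV_\beta(x,F^x_sy)\,ds
\le e^{N(H(x,\beta)+\eta)} .
\end{equation}
Further, there is $b>0$ such that, for small $\eps$, each orbit of
$\Phi^\eps$ starting with $|X-x|\le b$ stays for time $N$ within $r/4$ of
$(x,F^x_sy)$ for some $y\in{\cal E}$. Choose $J_t$ on which
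$|\varphi-x|\le b/2$. Apply Lemma \ref{L-part} on each closed interval of
constancy of $\beta$. We get a partition $(t_j)$ with data
$x_j,\beta_j,N_j,{\cal E}_j,b_j$ such that
\begin{equation}\label{riem2}
\sum_jH(x_j,\beta_j)(t_j-t_{j-1})\le\int_0^TH(\varphi_t,\beta_t)\,dt+\eta .
\end{equation}

\medskip\noindent{\bf 7.}
Let $\delta<\min(1,\min_jb_j/2)$, and let $A$ be the set of initial points
$z$ with $\rho(X,\varphi)<\delta$. Since $\beta$ is a step function, on $A$
we have
\begin{equation}\label{cheb}
\eps\int_0^{T/\eps}\beta_{\eps s}f(\Phi^\eps_sz)\,ds=\int_0^T\beta_t\,dX_t
\ge\int_0^T\beta_t\dot\varphi_t\,dt-C_\beta\delta .
\end{equation}
Cover $[t_{j-1}/\eps,t_j/\eps]$ by consecutive blocks of length $N_j$; the
last one may overshoot. Assign to $z\in A$ a {\it code}, consisting of one
point of ${\cal E}_j$ for each block, chosen as in step 6. Two orbits with
the same code are within $r/2$ of each other on $[0,T/\eps]$. By Lemma
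\ref{L-vol} and (\ref{cheb}), the points of $A$ with the same code as $z$
have volume at most
$$
C\exp\Big(\int_0^{T/\eps}V_{\beta_{\eps s}}(\Phi^\eps_sz)\,ds
-\eps^{-1}\Big(\int_0^T\beta_t\dot\varphi_t\,dt-C_\beta\delta-\eta T\Big)\Big).
$$
In the first integral, replace the orbit on each block by the frozen orbit of
its code point. This costs at most $\eta T/\eps+C$. The sum over all codes
then factorizes. By (\ref{press}) and (\ref{riem2}),
$$
\Leb(A)\le C\exp\Big(-\eps^{-1}\big(\Gamma_\beta(\varphi)-C_\beta\delta
-(3T+1)\eta\big)\Big).
$$
By $(A_0)$, $P(A)\le e^{o(1/\eps)}\Leb(A)$. Hence
\begin{equation}\label{locup}
\lim_{\delta\to0}\limsup_{\eps\to0}\eps\log P(\rho(X,\varphi)<\delta)
\le-\Gamma_\beta(\varphi).
\end{equation}

\medskip\noindent{\bf 8.}
On $\cal K$ we have $S=\sup_\beta\Gamma_\beta$, the supremum being over step
functions. Indeed, let $(\beta^i)$ be dense in $R^d$. By Lemma \ref{L-reg},
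$\max_{i\le n}(\beta^i\dot\varphi_t-H(\varphi_t,\beta^i))$ increases to
$L(\varphi_t,\dot\varphi_t)$. For fixed $n$, the maximizing index is a
measurable function of $t$, which can be approximated in measure by step
functions.

Each $\Gamma_\beta$ is lower semicontinuous on $\cal K$, because $H$ is upper
semicontinuous. Outside $\cal K$ we have $S=\infty$. So the level sets of $S$
are compact. Also, $X$ is always within $|X_0-x_0|$ of $\cal K$. If $\cal F$
is closed, any finite open cover of ${\cal F}\cap{\cal K}$ therefore covers
all possible paths $X\in{\cal F}$ for small $\eps$. Now (\ref{up}) follows
from (\ref{locup}). Theorem \ref{T2} is proved.

\medskip\noindent{\bf 9.} \underline{\bf Proof of Theorem \ref{T1}.}
Now $S=S^0$ by Lemma \ref{L-reg}, and only (\ref{low}) remains to be shown.
Let $g(x)\in\inte D(x)$ be continuous, let $0<c<1$, and let $x$ range over a
compact set on which $\psi\le\bar\psi$. By convexity and Lemma \ref{L-reg},
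the points $(x,c\alpha+(1-c)g(x))$ with $\alpha\in D(x)$ form a compact
subset of $\cal O$, and
\begin{equation}\label{conv}
L\big(x,c\alpha+(1-c)g(x)\big)\le L(x,\alpha)+(1-c)\bar\psi .
\end{equation}

In case (a) take $g=0$. If $S(\varphi)<\infty$, the path
$\varphi^c_t=\varphi_{ct}$ is inner, and
$S(\varphi^c)\le c^{-1}S(\varphi)+(1-c)\bar\psi T$. Since
$\varphi^c\to\varphi$ as $c\to1$, (\ref{loc}) implies (\ref{low}).

\medskip\noindent{\bf 10.}
In case (b) it is enough to consider $\theta$ in a bounded interval, so that
one $\bar\psi$ serves for all paths of finite action. The Lagrangian of
$S_\theta$ is given by
$$
L_\theta\big(x,g(x)+\theta(\alpha-g(x))\big)=L(x,\alpha).
$$
Let $\theta'<\theta$ and $S_{\theta'}(\varphi)<\infty$. Step 9 with
$c=\theta'/\theta$ shows that $\varphi$ is inner for the system with the
parameter $\theta$. By (\ref{conv}) and the inequality $1-c\le-\log c$,
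\begin{equation}\label{mono}
S_\theta(\varphi)\le S_{\theta'}(\varphi)+\bar\psi T\log(\theta/\theta').
\end{equation}
So for each open set $\cal G$ the function
$\theta\mapsto\inf_{\cal G}S_\theta-\bar\psi T\log\theta$, with values in
$(-\infty,\infty]$, is nonincreasing. It has at most countably many
discontinuities. Discard them for all $\cal G$ in a countable base of
$C([0,T];R^d)$. For each remaining $\theta$ and each such $\cal G$,
(\ref{loc}) and (\ref{mono}) give
$$
\liminf_{\eps\to0}\eps\log P(X\in{\cal G})
\ge-\lim_{\theta'\uparrow\theta}\inf_{\cal G}S_{\theta'}
=-\inf_{\cal G}S_\theta .
$$
Every open set is a union of sets of the base, so (\ref{low}) follows.
Theorem \ref{T1} is proved.

\bigskip
\begin{center}{\bf APPENDIX}\end{center}

\noindent{\bf A. The Lorenz equations and the proof of Corollary \ref{C1}.}
We use Tucker's computer-assisted theorem \cite{Tu}, in the form given in
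\cite[Section 2]{AMV}. For parameters near $(10,28,8/3)$ there is a
transitive sectional hyperbolic attractor whose only equilibrium is the
origin. A sublevel set of a smooth Lyapunov function gives a common region
$U$. The return map, modulo stable leaves, is an expanding map of
$[-1,1]\setminus\{0\}$ into $(-1,1)$ with two increasing branches. Every
interval has an iterate that covers $(0,1)$.

The attractor is a homoclinic class by \cite{AP}. No periodic orbit of the
interval map lies in $[-1,0)$. Otherwise the left branch would have a fixed
point, and the leftmost one would attract $-1$, contrary to expansion. So
every periodic orbit meets $(0,1)$, and its stable leaf is crossed by the
unstable manifold of every other periodic orbit. This gives $(A_\Lambda)$.

Let $\Sigma(y)=(-y_1,-y_2,y_3)$. This map commutes with the flow. The
transitive attractors $\Lambda_x$ and $\Sigma\Lambda_x$ share the origin, so
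they coincide. The physical measure of $\Lambda_x$ is regular and has $I_x=0$
\cite{APPV}. Its symmetrization $\mu$ has the same properties, and
$\int f_0\,d\mu=0=f_0(0)$. Thus $(A_\sigma)$ holds. The periodic orbit in the
hypothesis persists for nearby parameters. Together with its mirror image it
gives $D(x)\supset g(x)+\theta[-m,m]$ for some $m>0$. The Corollary now
follows from the two parts of Theorem \ref{T1}.

The hypothesis on $f_0$ excludes only a proper closed subspace of the odd
functions, because not every periodic orbit is symmetric. Indeed, $\Sigma$
acts on a symmetric orbit as the shift by half of the period. So an orbit
that follows one symmetric orbit for half of a long period, and a different
one for the other half, is not symmetric.

\medskip\noindent{\bf B. On the function $H$.}
Fix $x$ and $\beta$. Apply Theorem \ref{T2} with $d=1$, $T=1$ and the frozen
coefficients $\beta f(x,\cdot)$ and $B(x,\cdot)$. By (\ref{up}) and
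Varadhan's lemma, the upper limit in (\ref{Hlim}) is at most $H(x,\beta)$.
Under $(A_\sigma)$, the bound (\ref{loc}) for linear paths gives the opposite
inequality, unless the interval $\beta D(x)$ is a single point. In that case
the time averages of $\beta f$ converge uniformly to this point, which is at
least $H(x,\beta)$ because $I_x\ge0$. This proves (\ref{Hlim}).

The upper estimate did not use $(A_\sigma)$. With $\beta=0$ it gives a
measure with $I_x=0$, which must be regular. This shows that, for every $f$,
the two bounds of Theorem \ref{T2} agree for small momenta. Precisely,
suppose that $L^0(x,\cdot)$ has a subgradient $\beta$ at $\alpha$ with
$2\|f\|\,|\beta|\le\min_\sigma\psi(x,\sigma)$. Then for each equilibrium
$\sigma$,
$$
\beta\alpha-L^0(x,\alpha)
=\sup_{\mu\ \rm regular}\big(\beta f_\mu(x)-I_x(\mu)\big)
\ge-\|f\|\,|\beta|\ge\beta f(x,\sigma)-\psi(x,\sigma).
$$
So the left-hand side equals $H(x,\beta)$, and $L(x,\alpha)=L^0(x,\alpha)$.

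\medskip\noindent{\bf C. On the condition $(A_\sigma)$.}
Theorem \ref{T1}(a) is false without this condition. The reason is the
isolation of the atom at the equilibrium, found in \cite{STW}. Let $B$ be a
geometric Lorenz field, independent of $x$, whose two unstable separatrices
converge to periodic orbits. Let $\lambda_s<0<\lambda_u$ be the eigenvalues
on $E^c$ at $\sigma$. Take $d=1$ and $f=f(y)$ with a strict global maximum at
$\sigma$ and with $0\in\inte D$. For $\varphi_t=x_0+tf(\sigma)$ we have
$S(\varphi)=T(\lambda_u+\lambda_s)$.

Take small balls $O'\subset O$ about $\sigma$ such that the separatrices stay
away from $O'$ after leaving $O$. A {\it visit} starts when the orbit is in
$O'$ and ends when it leaves $O$. If $\rho(X,\varphi)<\delta$, the fast time
spent outside $O'$ is at most $C\delta/\eps$. A visit of length $\tau$ ends
within $Ce^{-c\tau}$ of a separatrix. So the next visit begins only after a
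time at least $c'\tau$. It follows that all visits but the last have total
length at most $C\delta/\eps$, and the last one covers
$[C\delta/\eps,(T-C\delta)/\eps]$. The points that stay in $O$ for time $n$
have volume at most $Ce^{-\lambda_un}$. Pulling back by the time
$C\delta/\eps$ costs a factor $e^{C'\delta/\eps}$. Hence
$$
\lim_{\delta\to0}\limsup_{\eps\to0}\eps\log P(\rho(X,\varphi)<\delta)
\le-T\lambda_u<-S(\varphi),
$$
and (\ref{low}) fails.

\end{document}
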